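\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Simple Proof of the Harmonic Bounds for\\ Online Allocation with MMS Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive online, singly or in $k$ batches, and are divided
among $n$ additive agents whose maximin shares (MMS) are announced
beforehand. Berlin, Eden and Feldman proved that the best possible MMS
approximation is asymptotic to $1/H_n$ for single arrivals and to
$1/H_{\min\{k,n\}}$ for batches. Chen and Zhu obtained the first of these
results independently.

We give a short, self-contained proof that retains the exact algorithmic
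constants, the upper bound $1/H_n$ for every $n$, and the upper bound for
batches. The new ingredient is the adversary. It pays a fixed income into an
account for each agent, sets the agent's value for the next good to a fixed
fraction of the balance, and charges the recipient. Nobody can then receive
more than their total income, and both impossibility bounds follow from one
inequality about a single account.
\end{abstract}

\section{Introduction}

The maximin share of an agent \cite{Budish} is the value they can secure by
cutting the goods into $n$ bundles and keeping the worst one. When goods must
be assigned as they arrive, no positive fraction of this share can be
guaranteed to three or more agents, even if their total values are known
\cite{ZBW}.

Berlin, Eden and Feldman \cite{BEF} showed that announcing the shares
themselves makes a positive guarantee possible. Their main theorem
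\cite[Theorems~3.2, 3.6 and~3.7]{BEF} determines the best guarantee
asymptotically, both when goods arrive item by item and when they arrive in
$k$ batches. This paper gives a simpler proof of that theorem.

\paragraph{Our contributions.}
Write $\tilde k=\min\{k,n\}$ and $H_\ell=\sum_{h=1}^{\ell}1/h$. We prove the
following statements without relying on any earlier result.

\textit{Approximation (Section~\ref{sec:alg}).}
For the constants $\alpha_\ell>1/(1+H_{\ell-1})$ of \cite{BEF}, one can
guarantee $\alpha_n$ in either arrival model and
$\min\{1/2,\alpha_{\tilde k}\}$ with $k$ batches (Theorem~\ref{thm:alg}).
The algorithm is essentially that of \cite{BEF}. We merge two of its three
rules and cap the values of goods, which reduces the analysis to one count.

\textit{Impossibility (Section~\ref{sec:imp}).}
No algorithm guarantees more than $1/H_n$ item by item
(Theorem~\ref{thm:item}), or more than
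$1/(\ln\tilde k-2\ln\ln\tilde k-O(1))$ with $k$ batches
(Theorem~\ref{thm:batch}). This is so even if the algorithm also knows every
agent's total value. The main simplification lies here. Our adversary runs
for a fixed number of rounds and is analyzed one agent at a time, and the
bound on the value an agent receives holds by construction.

\begin{table}[t]
\centering
\caption{The adversaries behind the harmonic upper bounds.}
\label{tab:compare}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}llYY@{}}
\toprule
Source & Arrival model & Tentative value of the next good
& Why the value received is small\\
\midrule
\cite{BEF,CZ} & Item by item
& Proportional to $1/(1+x)$ after $x$ goods received
& Asymptotic comparison of two harmonic sums\\
\cite{BEF} & Batches
& Set by multiplicative weights on a selected group of agents
& Integral estimate and a growth bound for the total weight\\
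This paper & Both
& A fixed fraction of the agent's own balance
& Withdrawals cannot exceed deposits\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Relations to earlier proofs.}
The closest work is \cite{BEF} and the independent paper of Chen and Zhu
\cite{CZ}, which treats item-by-item arrivals; see Table~\ref{tab:compare}.
For that model the two papers use essentially the same adversary. Its
analysis needs $n^{\Omega(1/\varepsilon)}$ goods to come within a factor
$1+\varepsilon$ of $1/H_n$, which is too many to give the batched bound.
For batches, \cite{BEF} therefore introduces a second adversary. It spends
an opening batch on selecting a subgroup of agents, and then couples their
values through multiplicative weights. Our adversary uses
$O(n/\varepsilon^2)$ goods and needs neither device.

We keep the outer frame of these proofs. The auxiliary bundles, the
truncation of tentative values and the completion goods are taken from
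\cite{BEF}. Ranking the agents to obtain a harmonic sum appears in both
\cite{BEF} and \cite{CZ}. What we replace is the rule that generates the
values, together with its analysis.

\paragraph{Further Related Work.}
Capping the value of each good is the idea behind the truncated proportional
share of Babaioff, Ezra and Feige \cite{TPS}. Handing out minimal acceptable
sets is a form of the standard bag-filling method; see, for example,
\cite{GT}. Our accounts follow the additive-increase,
multiplicative-decrease rule of congestion control \cite{CJ}.
Lemma~\ref{lem:account} is a finite-horizon relative of the fact that, at a
given loss rate, evenly spaced losses minimize the throughput of that rule
\cite{AAB}.

\section{Preliminaries}

There are $n\ge2$ agents with nonnegative additive valuations
$v_1,\dots,v_n$ on a finite set $M$ of goods. In the \emph{batched model},
the goods come in a known number $k\ge2$ of batches. The algorithm sees all
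values in the current batch and must assign its goods permanently before it
sees the next one. In the \emph{item-by-item model}, there are arbitrarily
many batches, each consisting of one good. Agent $i$'s final bundle is $A_i$.

\paragraph{Maximin shares and advice.}
The maximin share of agent $i$ is
\[
 \mu_i=\max_{(Q_1,\dots,Q_n)}\ \min_{j}\ v_i(Q_j),
\]
where the maximum is over partitions of $M$ into $n$ bundles. The algorithm
is told $\mu_1,\dots,\mu_n$ at the start. It is an
\emph{$\alpha$-approximation} if $v_i(A_i)\ge\alpha\mu_i$ for every agent on
every input.

\paragraph{Adversaries.}
Our adversary is adaptive and succeeds against every sequence of allocation
decisions. The upper bounds thus apply to deterministic algorithms and to
ex post guarantees of randomized ones.

\section{Heterogeneous Valuations}

\subsection{$(1-o(1))/H_{\min\{k,n\}}$-approximation}\label{sec:alg}

The algorithm tries to bring every agent to a target $\tau\in(0,1)$. Agents
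with large indices have priority for sets that take them to the target, and
agents with small indices are favored when the leftovers are assigned. The
balance between the two is set by the numbers
\[
 d_h=h-(h-1)\tau,
\]
which are positive and increasing in $h$. For $\ell\ge2$, the sum
$\sum_{h=1}^{\ell}\tau/d_h$ increases continuously from $0$ to $\ell$ as
$\tau$ goes from $0$ to $1$. Let $\alpha_\ell$ be the value of $\tau$ at
which it equals $1$; for instance, $\alpha_2=2-\sqrt2$. These are the
constants of \cite{BEF,CZ}, since $\tau/d_h=1/(1+ch)$ for $c=1/\tau-1$.

As in \cite{BEF}, taking $\tau=1/(1+H_{\ell-1})$ gives
$d_h/\tau=1+hH_{\ell-1}\ge hH_\ell$ for $h\le\ell$, strictly so for $h<\ell$.
The sum is then less than $1$, and hence
\begin{equation}\label{eq:alpha}
 \alpha_\ell>\frac1{1+H_{\ell-1}}.
\end{equation}

\paragraph{Algorithm.}
For each agent with $\mu_i>0$, replace $v_i(g)$ by
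$\min\{v_i(g)/\mu_i,1\}$ for every good $g$. It suffices to give these agents
value $\tau$ under the new valuations, which we still call $v_i$. Each bundle
of an MMS partition remains worth at least $1$, so
\begin{equation}\label{eq:cap}
 v_i(M)\ge n\qquad\text{and}\qquad v_i(g)\le1\ \text{ for all }g\in M.
\end{equation}
Call an agent \emph{active} if $\mu_i>0$ and their bundle is worth less than
$\tau$. A set \emph{completes} an active agent if receiving it would make
them inactive. When a batch arrives, let $R$ denote its unassigned goods and
proceed as follows.
\begin{enumerate}
\item While $R$ completes some agent, choose an inclusion-minimal
$S\subseteq R$ that completes some agent. Give $S$ to the agent of largest
index whom it completes.
\item Give the rest of $R$ to an active agent $j$ maximizing $v_j(R)/d_j$, or
to anyone if no agent is active.
\end{enumerate}

\begin{theorem}\label{thm:alg}
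The algorithm is a $\tau$-approximation for $\tau=\alpha_n$ under
item-by-item arrivals, and for $\tau=\min\{1/2,\alpha_{\tilde k}\}$ under $k$
batches.
\end{theorem}

\begin{proof}
Put $\ell=n$ in the first case and $\ell=\tilde k$ in the second, so that
$\sum_{h=1}^{\ell}\tau/d_h\le1$. Suppose that agent $i$ is still active at
the end.

Rule~1 gives nothing to $i$, and at most one set $S$ to each other agent $j$.
If $j<i$, then $S$ did not complete $i$, so $v_i(S)<\tau$. If $j>i$, then
$v_i(S)\le1$. For a single good this is \eqref{eq:cap}. Otherwise we are in
the batched case, and $S$ is a union of two proper subsets. By minimality
neither completes $i$, so $v_i(S)<2\tau\le1$. The set $P$ of all goods
assigned by Rule~2 therefore satisfies
\[
 v_i(P)\ge n-(n-i)-(i-1)\tau=d_i.
\]

Let $P_j$ be the part of $P$ given to agent $j$. At most $\ell$ of these
parts are nonempty, because Rule~2 is used once per batch. Agent $i$ was a
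candidate at each use, so $v_i(P_j)/d_i\le v_j(P_j)/d_j$. Rule~2 never
completes its recipient, so $v_j(P_j)<\tau$. Since $d_h$ increases with $h$,
\[
 1\le\frac{v_i(P)}{d_i}
 \le\sum_{j:\,P_j\ne\emptyset}\frac{v_j(P_j)}{d_j}
 <\sum_{h=1}^{\ell}\frac{\tau}{d_h}\le1,
\]
a contradiction.
\end{proof}

By \eqref{eq:alpha}, the two guarantees are $(1-o(1))/H_n$ and
$(1-o(1))/H_{\tilde k}$. Processing each batch one good at a time also gives
$\alpha_n$ in the batched model, and in particular $2-\sqrt2$ for two agents.
The advice is used only through \eqref{eq:cap}. If it consists of lower
bounds on the shares, each agent receives a $\tau$ fraction of their bound.

\subsection{Impossibility Bounds}\label{sec:imp}

Both upper bounds come from one input sequence. Fix integers $1\le m\le n$
and $L\ge5$, and set
\[
 T=mL^2,\qquad \rho=\frac{1}{(1-4/L)\,H_m}.
\]
The sequence has $T$ small goods followed by $n$ completion goods, and it
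holds some agent to value $\rho$.

\paragraph{Overview of the input sequence.}
Each agent has a total income of $\rho$ from which to pay for small goods.
An agent who seldom receives one builds up a large balance, and so values
them highly. Roughly, an agent who receives a fraction $p$ of the small goods
values the whole collection at $\rho/p$ or more. To survive the completion
goods, the algorithm must keep the $h$th smallest of these totals below $h$
for every $h$. This takes fractions $\rho,\rho/2,\dots,\rho/m$ of the small
goods, and these add up to more than $1$.

\paragraph{First phase.}
For every agent, the adversary keeps an account and $n$ auxiliary bundles,
all initially empty. The auxiliary bundles will form the agent's MMS
partition and are unrelated to the algorithm's allocation. Such a bundle is
\emph{full} when its value to the agent is $1$. Each of the $T$ rounds
produces one good $g$, as follows.
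\begin{enumerate}
\item Deposit $\rho/T$ in every account. An agent whose balance is now $b$
has \emph{tentative value} $q=2b/(L+1)$ for $g$.
\item For each agent $i$, put $g$ in their first auxiliary bundle that is not
full. Let $v_i(g)$ be the smaller of their tentative value and the amount
that this bundle was short of $1$. If all $n$ bundles are full, put $g$ in
any of them and let $v_i(g)=0$.
\item Reveal $g$. When the algorithm assigns it, withdraw the recipient's
tentative value from the recipient's account.
\end{enumerate}

\paragraph{Second phase.}
Reveal goods $e_1,\dots,e_n$, together or one by one, where $v_i(e_j)$ is
the amount by which agent $i$'s $j$th auxiliary bundle is short of $1$.

\paragraph{Proof of the bounds.}
The deposits into each account total $\rho$, and no withdrawal exceeds the
current balance. Hence \emph{every agent receives value at most $\rho$ in the
first phase}, and every tentative value is at most $2\rho/L$. The next lemma
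says that an agent who receives few goods has a large total tentative value.

\begin{lemma}\label{lem:account}
Suppose that an agent receives $x$ goods in the first phase, and let $V$ be
the sum of their tentative values for all $T$ goods. Then
\[
 x+L\ \ge\ \frac{L}{L+1}\cdot\frac{\rho T}{V}.
\]
\end{lemma}

\begin{proof}
We follow the square of the agent's balance. In a round with tentative value
$q$, the deposit brings the balance to $b=(L+1)q/2$, and so raises its square
by at most $2b\rho/T=(L+1)q\rho/T$. If $q$ is then withdrawn, the balance
drops to $(L-1)q/2$, and its square falls by exactly $Lq^2$.

Let $q_1,\dots,q_x$ be the withdrawals and $z$ the final balance. Summing
over the rounds gives
\[
 \frac{(L+1)\rho V}{T}\ \ge\ L\sum_{r=1}^{x}q_r^2+z^2
 \ =\ L\left(\sum_{r=1}^{x}q_r^2+L\Bigl(\frac zL\Bigr)^2\right).
\]
The expression in large parentheses is a sum of squares of $x+L$ numbers,
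namely $q_1,\dots,q_x$ and $L$ copies of $z/L$. These numbers add up to
$\rho$, so by Cauchy--Schwarz the expression is at least $\rho^2/(x+L)$.
Rearranging proves the lemma.
\end{proof}

\begin{proposition}\label{prop:main}
However the goods are allocated, $\mu_i=1$ and $v_i(M)=n$ for every agent
$i$, and some agent finishes with value at most $\rho$.
\end{proposition}

\begin{proof}
Adding $e_j$ to agent $i$'s $j$th auxiliary bundle, for each $j$, partitions
$M$ into $n$ bundles worth exactly $1$ to $i$. Thus $v_i(M)=n$ and $\mu_i=1$.

Let $f_i$ be the number of full bundles of agent $i$ after the first phase,
and renumber the agents so that $f_1\le\dots\le f_n$. Suppose first that
$f_h\ge h$ for some $h$. The $n-h+1$ agents $h,\dots,n$ then value
$e_1,\dots,e_h$ at zero, and there are only $n-h$ other completion goods. One
of these agents gains nothing in the second phase, and so finishes with value
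at most $\rho$.

It remains to rule out that $f_h<h$ for every $h$. In that case, agent $h$
values the goods of the first phase at less than $h$ in total. Their
tentative value was truncated only when a bundle became full, hence fewer
than $h$ times, and each time by at most $2\rho/L$. Their tentative values
therefore sum to less than $h(1+2\rho/L)$. By Lemma~\ref{lem:account}, the
number $x_h$ of goods they received in the first phase satisfies
\[
 x_h+L>\frac{L}{L+1}\cdot\frac{T}{1/\rho+2/L}\cdot\frac1h.
\]
Sum this over $h=1,\dots,m$. The left-hand sides add up to at most
$T+mL=T(L+1)/L$, so
\[
 \frac1\rho>\Bigl(\frac{L}{L+1}\Bigr)^2H_m-\frac2L
 \ge\Bigl(1-\frac2L\Bigr)H_m-\frac2L
 \ge\Bigl(1-\frac4L\Bigr)H_m.
\]
This contradicts the definition of $\rho$.
\end{proof}

\subsubsection{Item-by-item}

\begin{theorem}\label{thm:item}
For every $n\ge2$, no algorithm for item-by-item arrivals guarantees more
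than a $1/H_n$ fraction of the MMS, even if it is promised that $\mu_i=1$ and
$v_i(M)=n$ for all $i$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} with $m=n$. As $L$ grows, $\rho$ tends to
$1/H_n$.
\end{proof}

\subsubsection{Batched arrivals}

\begin{theorem}\label{thm:batch}
For all sufficiently large $\tilde k=\min\{k,n\}$, no algorithm for $k$
batches guarantees a fraction of the MMS greater than
\[
 \frac{1}{\ln\tilde k-2\ln\lceil\ln\tilde k\rceil-4}
 =\frac{1+o(1)}{H_{\tilde k}},
\]
even if it is promised that $\mu_i=1$ and $v_i(M)=n$ for all $i$.
\end{theorem}

\begin{proof}
Take $L=\lceil\ln\tilde k\rceil$ and $m=\lfloor(\tilde k-1)/L^2\rfloor$. For
large $\tilde k$ we have $L\ge5$ and $1\le m\le n$. Since $T\le k-1$, each
good of the first phase can form its own batch, with one more batch for the
second phase. Any spare batch holds a good that is worthless to everyone.
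Proposition~\ref{prop:main} applies, and
$H_m\ge\ln(m+1)\ge\ln(\tilde k/L^2)$ gives
\[
 \frac1\rho\ge\Bigl(1-\frac4L\Bigr)\bigl(\ln\tilde k-2\ln L\bigr)
 \ge\ln\tilde k-2\ln L-4. \qedhere
\]
\end{proof}

\section{Discussion}

Theorems~\ref{thm:alg}, \ref{thm:item} and~\ref{thm:batch} together recover
the main theorem of \cite{BEF} in full. We have not revisited that paper's
separate results, namely its sharper bounds for two agents and for two
batches and its bounds for identical valuations.

The lower-order terms remain undetermined. For item-by-item arrivals, the
reciprocal of the best guarantee lies between $H_n$ and $1+H_{n-1}$. For
batches, it lies between $\ln\tilde k-2\ln\ln\tilde k-O(1)$ and
$\ln\tilde k+O(1)$. It would be interesting to know whether the
$\ln\ln\tilde k$ term can be removed.

\end{document}
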